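\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\catc{\mathbf{C}}
\newcommand\Conv{\mathbf{Conv}}
\newcommand\Limc{\mathbf{Lim}}
\newcommand\PreTop{\mathbf{PreTop}}
\newcommand\Adhc{\mathbf{Adh}}
\newcommand\Topc{\mathbf{Top}}
\newcommand\Sp{\mathbf{Sp}}
\newcommand\pow{\mathbb{P}}
\newcommand\Filt{\mathbb{F}}
\newcommand\F{\mathcal{F}}
\newcommand\G{\mathcal{G}}
\newcommand\V{\mathcal{V}}
\newcommand\two{\mathbf{2}}
\newcommand\one{\mathbf{1}}
\newcommand\id{\mathrm{id}}
\newcommand\lm{\lim\nolimits}
\newcommand\opc[1]{(\catc^{\mathrm{#1}})^{op}}
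\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\adh}{adh}

\begin{document}

\title{Pointfree Convergence by Transport of Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the adjunction of Goubault-Larrecq and
  Mynard between convergence spaces and the opposite of the category
  of convergence lattices, and of the fact that it is a coreflection
  in the case of frames or coframes.  Convergence structures can be
  transported functorially along lattice morphisms.  Once the set of
  points is given the transported structure, the Point Axiom, the
  universal property and the initiality of the unit become three
  instances of functoriality.  The proof applies to inf-semilattices
  as well.  Since it does not depend on what is being transported, it
  also gives their adjunctions for limit, pretopological, adherence
  and topological spaces.
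\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Stone duality replaces a topological space by its lattice of open
sets.  Goubault-Larrecq and Mynard \cite{GM} found a counterpart for
convergence spaces, where a space $X$ is replaced by its powerset
$\pow X$, together with the map that sends a filter to its set of
limits.  Their central theorem says that, for every admissible category
$\catc$ of lattices, this functor $\pow\colon\Conv\to\opc{conv}$ has a
right adjoint $\pt$, and that $\pt$ is a coreflection when $\catc$
consists of frames or of coframes.  Our purpose is to prove this with
almost no computation.  No form of the Axiom of Choice is needed.

The proof in \cite[Section~2]{GM} develops a calculus of two
operations, $\ell\mapsto\ell^\bullet$ on elements and
$\F\mapsto\F^\circ$ on filters.  Separate computations with filters
then show that $\pt L$ is a convergence space, that transposes are
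continuous, and that the unit is initial.  An expository account is
given in \cite{GL:blog}.  Mynard \cite{Mynard} studies $\pt L$ further
through the same calculus, and Angulo-Perkins and Mynard \cite{APM}
follow the same route for convergence approach spaces.

In Section~\ref{sec:conv} we replace those computations by one
identity, $(\psi\circ\varphi)_*=\psi_*\circ\varphi_*$, where
$\varphi_*$ transports convergence structures along $\varphi$.  That
section is a complete proof of the theorem (Theorem~\ref{thm:main}),
and a reader who wants nothing more may stop there.

Filters occur in that proof only to translate the definitions, so the
same proof serves for other structures (Section~\ref{sec:squares}).
For an admissible category $\catc$ of coframes, this gives the whole
diagram of adjunctions in which \cite{GM} collects its results:
\begin{equation}
  \label{eq:diagram}
  \xymatrix@C=14pt{
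    \opc{conv}
    \ar@<1ex>[r]\ar@{}[r]|{\perp}
    \ar@<1ex>[d]^{\pt}\ar@{}[d]|{\dashv}
    &
    \opc{lim}
    \ar@<1ex>[l]\ar@<1ex>[r]\ar@{}[r]|{\perp}
    \ar@<1ex>[d]^{\pt}\ar@{}[d]|{\dashv}
    &
    \opc{pretop}
    \ar@<1ex>[l]\ar@<1ex>[r]\ar@{}[r]|{\perp}
    \ar@<1ex>[d]^{\pt}\ar@{}[d]|{\dashv}
    &
    \opc{adh}
    \ar@<1ex>[l]\ar@<1ex>[r]\ar@{}[r]|{\perp}
    \ar@<1ex>[d]^{\pt}\ar@{}[d]|{\dashv}
    &
    \opc{top}
    \ar@<1ex>[l]
    \ar@<1ex>[d]^{\pt}\ar@{}[d]|{\dashv}
    \\
    \Conv
    \ar@<1ex>[u]^{\pow}\ar@<1ex>[r]\ar@{}[r]|{\perp}
    &
    \Limc
    \ar@<1ex>[u]^{\pow}\ar@<1ex>[l]\ar@<1ex>[r]\ar@{}[r]|{\perp}
    &
    \PreTop
    \ar@<1ex>[u]^{\pow}\ar@<1ex>[l]\ar@{=}[r]
    &
    \Adhc
    \ar@<1ex>[u]^{\pow}\ar@<1ex>[r]\ar@{}[r]|{\perp}
    &
    \Topc
    \ar@<1ex>[u]^{\pow}\ar@<1ex>[l]
  }
\end{equation}
The first two squares are obtained in Section~\ref{sec:limit}, the
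third in Section~\ref{sec:adh} and the fourth in Section~\ref{sec:top}.
We need none of the transfinite iteration, grills or complete
distributivity used in \cite{GM}.  Section~\ref{sec:compl} recovers
completeness and cocompleteness.  We do not revisit the other topics of
\cite{GM}, such as the comparison with locales.

The categories and functors in (\ref{eq:diagram}) are those of
\cite{GM}, and so is the formula for transposes.  The transported
structure also appears there, as a final structure.  Writing continuity
as an inequality between structures is standard in convergence theory
\cite{DM}.  The underlying mechanism is known in category theory:
adjunctions lift along fibrations \cite{Hermida}, and dual adjunctions
can be built from a dualizing object by initial lifts \cite{PT}.  Our
contribution is to base the whole argument on transport.  No result of
these works is assumed below.

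\section{Convergence Lattices}
\label{sec:conv}

Our terminology follows \cite{GM}.  Inf-semilattices have a top element
$\top$, and lattices also have a bottom element $\bot$.  When we speak
of a category of inf-semilattices, lattices, frames or coframes, its
morphisms are understood to preserve the corresponding operations.  For
frames these are finite infima and all suprema, and for coframes they
are all infima and finite suprema.  A \emph{filter} on $L$ is an
upwards-closed subset closed under finite infima, possibly $L$ itself.
We write $\Filt L$ for the set of filters, ordered by inclusion.

A \emph{convergence space} is a set $X$ with a relation $\F\to x$
between $\Filt\pow X$ and $X$, subject to two axioms.  The Point Axiom
is $\dot x\to x$, where $\dot x=\{A\subseteq X\mid x\in A\}$.  The
Monotonicity Axiom says that $\F\to x$ and $\F\subseteq\G$ imply
$\G\to x$.  For a map $f\colon X\to Y$, let
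$\pow f\colon\pow Y\to\pow X$ be the inverse image map, and let
$f[\F]=(\pow f)^{-1}(\F)$.  Then $f$ is \emph{continuous} if $\F\to x$
implies $f[\F]\to f(x)$, and \emph{initial} if the two are equivalent.
This defines the category $\Conv$.

\subsection{Convergence structures and their transport}

\begin{defn}[Admissible]
  A category $\catc$ of inf-semilattices is \emph{admissible} if every
  powerset is an object of $\catc$ and, for some classes $\mathcal I$
  and $\mathcal J$ of index sets, its morphisms are precisely the
  monotonic maps that preserve the existing infima indexed by members
  of $\mathcal I$ and the existing suprema indexed by members of
  $\mathcal J$.
\end{defn}

We fix such a category $\catc$.  Let $\two=\{0<1\}$ be the powerset of
a singleton.  For $x\in X$, let $\hat x\colon\pow X\to\two$ be the
$x$th coordinate, so that $\hat x(A)=1$ if and only if $x\in A$.
Order, infima and suprema in $\pow X$ are computed coordinatewise,
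whence:
\begin{equation}
  \label{eq:coord}
  \text{a map $\varphi\colon L\to\pow X$ is in $\catc$ if and only if
    every $\hat x\circ\varphi$ is.}
\end{equation}
In particular each $\hat x$ is in $\catc$, and so is each $\pow f$,
since $\hat x\circ\pow f=\widehat{f(x)}$.

Let $S(L)$ be the set of monotonic maps $\Filt L\to L$, ordered
pointwise.  Its elements are the \emph{convergence structures} on $L$.
The \emph{transport} of $s\in S(L)$ along a $\catc$-morphism
$\varphi\colon L\to L'$ is the structure $\varphi_*s\in S(L')$ given by
\[
  (\varphi_*s)(\F)=\varphi\bigl(s(\varphi^{-1}(\F))\bigr).
\]
It is immediate that
\begin{equation}
  \label{eq:funct}
  \varphi_*\text{ is monotonic},\qquad \id_*=\id,\qquad
  (\psi\circ\varphi)_*=\psi_*\circ\varphi_*.
\end{equation}
We write $\one$ for the greatest element of $S(\two)$, the constant map
with value $1$.

\begin{defn}[Continuous, final, point]
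  \label{defn:obj}
  A \emph{convergence $\catc$-object} is a pair $(L,s)$, where $L$ is
  an object of $\catc$ and $s\in S(L)$.  A $\catc$-morphism
  $\varphi\colon(L,s)\to(L',s')$ is \emph{continuous} if
  $s'\leq\varphi_*s$, and \emph{final} if $s'=\varphi_*s$.  A
  \emph{point} of $(L,s)$ is a continuous morphism
  $p\colon(L,s)\to(\two,\one)$, that is, a $\catc$-morphism such that
  $p_*s=\one$.
\end{defn}

By (\ref{eq:funct}), continuous morphisms form a category
$\catc^{\mathrm{conv}}$.  The next lemma expresses $\Conv$ in the same
language.

\begin{lem}
  \label{lem:dict}
  \leavevmode
  \begin{enumerate}
  \item Putting $t(\F)=\{x\mid\F\to x\}$ identifies convergence spaces
    with pairs $(X,t)$, where $t\in S(\pow X)$ and every $\hat x$ is a
    point of $(\pow X,t)$.
  \item A map $f\colon(X,t)\to(Y,u)$ is continuous (resp., initial) if
    and only if $\pow f\colon(\pow Y,u)\to(\pow X,t)$ is continuous
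    (resp., final).
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) The Monotonicity Axiom says that $t$ is monotonic.  The least
  filter on $\two$ is $\{1\}$, and $\hat x^{-1}(\{1\})=\dot x$.  So
  $\hat x_*t=\one$ if and only if $x\in t(\dot x)$, which is the Point
  Axiom.  (2) By definition,
  $((\pow f)_*u)(\F)=\{x\mid f[\F]\to f(x)\}$.
\end{proof}

Thus $(X,t)\mapsto(\pow X,t)$, $f\mapsto\pow f$ is a functor
$\pow\colon\Conv\to\opc{conv}$.

\subsection{The point functor}

\begin{defn}[Space of points]
  \label{defn:pt}
  Let $\pt L$ be the set of points of $(L,s)$.  Let
  $\epsilon\colon L\to\pow\pt L$ be the map whose coordinates are the
  points themselves:
  \[
    \hat p\circ\epsilon=p\qquad(p\in\pt L).
  \]
  This is a $\catc$-morphism by (\ref{eq:coord}).  We equip $\pt L$
  with the structure $\epsilon_*s$.
\end{defn}

The morphism $\epsilon$ is final by construction.  Moreover $\pt L$ is
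a convergence space, by Lemma~\ref{lem:dict}~(1), because
\begin{equation}
  \label{eq:one}
  \hat p_*(\epsilon_*s)=p_*s=\one .
\end{equation}

\begin{rem}
  This is the space of points of \cite{GM}.  In the notation used
  there, $\epsilon(\ell)=\ell^\bullet$ and
  $\epsilon^{-1}(\F)=\F^\circ$, so that
  $(\epsilon_*\lm_L)(\F)=(\lm_L\F^\circ)^\bullet$.
\end{rem}

\subsection{The $\pow\dashv\pt$ adjunction}

\begin{thm}
  \label{thm:main}
  Let $\catc$ be an admissible category of inf-semilattices, for
  instance of lattices.
  \begin{enumerate}
  \item There is an adjunction $\pow\dashv\pt$ between $\Conv$ and
    $\opc{conv}$.  Its counit is the final morphism $\epsilon$, and
    $(\pt\varphi)(p)=p\circ\varphi$.
  \item Its unit $\eta\colon X\to\pt\pow X$, $x\mapsto\hat x$, is
    injective and initial.
  \item If $\catc$ is a category of frames or of coframes, then $\eta$
    is an isomorphism.  Hence $\pow$ is fully faithful, and embeds
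    $\Conv$ coreflectively in $\opc{conv}$.
  \end{enumerate}
\end{thm}
\begin{proof}
  (1) Let $(X,t)$ be a space and let $\varphi\colon(L,s)\to(\pow X,t)$
  be continuous.  For any map $f\colon X\to\pt L$, the $x$th coordinate
  of $\pow f\circ\epsilon$ is $\widehat{f(x)}\circ\epsilon=f(x)$.  So
  $\pow f\circ\epsilon=\varphi$ holds if and only if
  \[
    f(x)=\hat x\circ\varphi\qquad(x\in X).
  \]
  This formula does define a map into $\pt L$, since
  $\hat x\circ\varphi$ is a composite of continuous morphisms.  That
  map is continuous, because
  \begin{equation}
    \label{eq:two}
    t\leq\varphi_*s=(\pow f)_*(\epsilon_*s).
  \end{equation}
  So $\epsilon$ is a universal arrow, and we have the adjunction
  \cite[Section~IV.1]{ML}.  For $\varphi\colon L\to L'$, the map
  $\pt\varphi$ is the transpose of $\epsilon\circ\varphi$, so it sends
  $p$ to $\hat p\circ\epsilon\circ\varphi=p\circ\varphi$.

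  (2) The unit is the transpose of the identity, so it is the injective
  map $x\mapsto\hat x$, and $\pow\eta\circ\epsilon=\id$.  It is initial
  because
  \begin{equation}
    \label{eq:three}
    (\pow\eta)_*(\epsilon_*t)=t.
  \end{equation}

  (3) Let $p$ be a point of $\pow X$.  For frames,
  $X=\bigcup_x\{x\}$ gives an $x$ with $p(\{x\})=1$.  For coframes,
  $\emptyset=\bigcap_x(X\setminus\{x\})$ gives an $x$ with
  $p(X\setminus\{x\})=0$.  As $p$ preserves complements, both
  equalities hold in either case, and then $p=\hat x$ by monotonicity.
  So $\eta$ is bijective.  Its inverse is continuous, since
  $\pow(\eta^{-1})=(\pow\eta)^{-1}=\epsilon$ is.  Finally, a left
  adjoint whose unit is invertible is fully faithful
  \cite[Section~IV.3]{ML}.
\end{proof}

\begin{rem}
  In \cite{GM}, $\catc$ is restricted to categories of lattices so that
  $(\two,\one)$ is an initial object.  The proof above has no use for
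  that fact.
\end{rem}

\section{Squares of Adjunctions}
\label{sec:squares}

\begin{defn}[Notion of structure]
  A \emph{notion of structure} $S$ on $\catc$ consists of a poset
  $S(L)$ for each object $L$ and a map
  $\varphi_*\colon S(L)\to S(L')$ for each morphism
  $\varphi\colon L\to L'$, such that (\ref{eq:funct}) holds and
  $S(\two)$ has a greatest element $\one$.

  Definition~\ref{defn:obj} then yields a category $\catc^S$, and
  points for its objects.  We take the two items of
  Lemma~\ref{lem:dict} as the definitions of \emph{$S$-spaces} and of
  continuous and initial maps between them.  This yields a category
  $\Sp(S)$.
\end{defn}

Definition~\ref{defn:pt}, Equation~(\ref{eq:one}) and the proof of
Theorem~\ref{thm:main} use only (\ref{eq:coord}), (\ref{eq:funct}) and
these definitions.  We have therefore already proved the following.

\begin{cor}
  \label{cor:general}
  For every notion of structure $S$ on $\catc$, Theorem~\ref{thm:main}
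  holds with $\Sp(S)$ and $\catc^S$ in place of $\Conv$ and
  $\catc^{\mathrm{conv}}$. \qed
\end{cor}

This will give the columns of (\ref{eq:diagram}).  The rows will come
from comparisons.

\begin{defn}[Comparison]
  A \emph{comparison} from a notion of structure $S'$ to another one
  $S$ is a family of monotonic maps $R\colon S'(L)\to S(L)$ such that:
  \begin{enumerate}
  \item[(a)] $R\circ\varphi_*=\varphi_*\circ R$ for every morphism
    $\varphi$;
  \item[(b)] each $R$ has a left adjoint $M$, that is, $Ms\leq s'$ if
    and only if $s\leq Rs'$;
  \item[(c)] for $s'\in S'(\two)$, $Rs'=\one$ implies $s'=\one$.
  \end{enumerate}
\end{defn}

\begin{prop}
  \label{prop:square}
  Given a comparison, $M$ and $R$ define functors that act as the
  identity on morphisms, and a square of adjunctions
  \[
    \xymatrix{
      (\catc^S)^{op}
      \ar@<1ex>[r]^{M}\ar@{}[r]|{\perp}
      \ar@<1ex>[d]^{\pt}\ar@{}[d]|{\dashv}
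      &
      (\catc^{S'})^{op}
      \ar@<1ex>[l]^{R}
      \ar@<1ex>[d]^{\pt}\ar@{}[d]|{\dashv}
      \\
      \Sp(S)
      \ar@<1ex>[u]^{\pow}\ar@<1ex>[r]^{M}\ar@{}[r]|{\perp}
      &
      \Sp(S')
      \ar@<1ex>[u]^{\pow}\ar@<1ex>[l]^{R}
    }
  \]
  in which $\pow M=M\pow$ and $\pt R=R\pt$.
\end{prop}
\begin{proof}
  By (a), $R$ preserves continuity.  By (a) and (b),
  \begin{equation}
    \label{eq:MR}
    Ms\leq\varphi_*s'\iff s\leq\varphi_*Rs'.
  \end{equation}
  If $s_2\leq\varphi_*s_1$, then $s_2\leq\varphi_*RMs_1$, so
  $Ms_2\leq\varphi_*Ms_1$.  Thus $M$ preserves continuity too, and
  (\ref{eq:MR}) is the top adjunction.

  Being a right adjoint, $R$ preserves $\one$.  By (a) and (c),
  $(L,s')$ and $(L,Rs')$ then have the same points, and
  $\epsilon_*Rs'=R\epsilon_*s'$.  This is $\pt R=R\pt$.  Since
  $s\leq RMs$, every point of $(L,s)$ is a point of $(L,RMs)$, hence of
  $(L,Ms)$.  So $R$ and $M$ both send spaces to spaces, and
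  $\pow M=M\pow$ by definition.  The bottom adjunction is (\ref{eq:MR})
  for $\varphi=\pow f$.
\end{proof}

\section{Limit Lattices and Pretopological Coframes}
\label{sec:limit}

Let $\catc$ be an admissible category of lattices.  A convergence
structure $s$ on $L$ is called:
\begin{itemize}
\item a \emph{limit} structure if $s(\F\cap\G)=s(\F)\wedge s(\G)$ for
  all $\F$, $\G$;
\item \emph{strict} if $s(L)=\top$;
\item \emph{classical} if $s(\F)$ depends only on the complemented
  elements of $\F$;
\item \emph{pretopological} if $s(\bigcap_i\F_i)=\bigwedge_is(\F_i)$
  for all families of filters.
\end{itemize}
The last property is considered only when $\catc$ is a category of
coframes.  Limit and pretopological structures define the full
subcategories $\catc^{\mathrm{lim}}$ and $\catc^{\mathrm{pretop}}$ of
$\catc^{\mathrm{conv}}$, and $\Limc$ and $\PreTop$ of $\Conv$.  Every
convergence space is strict, by its two axioms, and classical, because
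$\pow X$ is Boolean.

\begin{prop}
  \label{prop:limit}
  For any set $Q$ of these properties, the convergence structures that
  satisfy $Q$ form a notion of structure $S_Q$.  If $\catc$ is a
  category of coframes and $Q'$ implies $Q$, then the inclusion of
  $S_{Q'}$ in $S_Q$ is a comparison.
\end{prop}
\begin{proof}
  The structure $\one$ has all four properties.  Transport preserves
  the limit, strict and pretopological ones, because $\varphi^{-1}$
  preserves all intersections of filters and $\varphi$ preserves the
  infima involved.  It preserves classicality because $\varphi$
  preserves complemented elements, so that those of $\varphi^{-1}(\F)$
  are determined by those of $\F$.

  For the inclusion, (a) and (c) are trivial.  Each property is stable
  under pointwise infima, so
  $Ms=\bigwedge\{s'\in S_{Q'}(L)\mid s\leq s'\}$ gives (b).
\end{proof}

By Corollary~\ref{cor:general}, $\pow\dashv\pt$ restricts to all these
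variants.  Proposition~\ref{prop:square} gives the first two squares of
(\ref{eq:diagram}), along with their strict and classical versions.  On
spaces, $M$ is the usual limit or pretopological modification.

\section{Adherence Coframes}
\label{sec:adh}

From now on, $\catc$ is an admissible category of coframes.  We write
$B(L)$ for the Boolean algebra of complemented elements of $L$.  The
letters $a$, $b$ always denote complemented elements, and $\overline a$
is the complement of $a$.  Every morphism $\varphi$ preserves
complements, and has a left adjoint $\varphi_!$ because it preserves
all infima.

\subsection{Transport of adherence structures}

An \emph{adherence structure} on $L$ is a monotonic map
$\nu\colon L\to L$ that preserves finite suprema of complemented
elements and satisfies
\begin{equation}
  \label{eq:ext}
  \nu(\ell)=\bigwedge_{a\geq\ell}\nu(a).
\end{equation}
We order adherence structures pointwise.  Through (\ref{eq:ext}), their
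poset is isomorphic to that of the maps $B(L)\to L$ that preserve
finite suprema.  The morphisms $\varphi\colon(L,\nu)\to(L',\nu')$ of
$\catc^{\mathrm{adh}}$ are the $\catc$-morphisms such that
$\nu'\leq\varphi\circ\nu\circ\varphi_!$.  Accordingly, we put
$\varphi_*\nu=\varphi\circ\nu\circ\varphi_!$.  Applying $\varphi$ to
(\ref{eq:ext}) gives
\begin{equation}
  \label{eq:push}
  (\varphi_*\nu)(\ell')
  =\bigwedge\{\varphi(\nu(a))\mid a\in B(L),\ \ell'\leq\varphi(a)\}.
\end{equation}

\begin{lem}
  \label{lem:adh}
  Adherence structures form a notion of structure.
\end{lem}
\begin{proof}
  By the coframe law,
  $\nu(\ell)\vee\nu(m)=\bigwedge_{a\geq\ell,\,b\geq m}\nu(a\vee b)
  \geq\nu(\ell\vee m)$.  So $\nu$ preserves all finite suprema.  The
  same is true of $\varphi$ and $\varphi_!$, hence of
  $\nu'=\varphi_*\nu$.  If $\ell'\leq\varphi(a)$, then $b=\varphi(a)$
  is a complemented element above $\ell'$, and
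  $\nu'(b)\leq\varphi(\nu(a))$ by (\ref{eq:push}).  Hence
  $\bigwedge_{b\geq\ell'}\nu'(b)\leq\nu'(\ell')$, and the reverse
  inequality is monotonicity.  Thus $\nu'$ is an adherence structure.
  The laws (\ref{eq:funct}) hold because
  $(\psi\circ\varphi)_!=\varphi_!\circ\psi_!$, and $\one$ is the
  identity map of $\two$.
\end{proof}

Since $\hat x_!(1)=\{x\}$, the coordinate $\hat x$ is a point of
$(\pow X,\nu)$ if and only if $x\in\nu(\{x\})$.  Also, $(\pow f)_!$ is
the direct image map.  So the spaces for this notion are sets with an
inflationary operator that preserves finite unions, and $f$ is
continuous if and only if $f(\nu_X(A))\subseteq\nu_Y(f(A))$ for all
$A$.  This is the category $\Adhc$ of adherence spaces.

\subsection{The third square}

For an adherence structure $\nu$ and a convergence structure $s$, let
\[
  \lm_\nu\F=\bigwedge_{a:\ \overline a\notin\F}\nu(a),
  \qquad
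  \adh_s(a)=\bigvee_{\F:\ \overline a\notin\F}s(\F).
\]
A filter omits a finite infimum exactly when it omits one of its terms.
So $\adh_s$ preserves finite suprema on $B(L)$, and extends to an
adherence structure.  These are the operators of \cite{GM}, where
$\overline a\notin\F$ appears in the equivalent form ``$a\wedge
m\neq\bot$ for all $m\in\F$''.

\begin{prop}
  \label{prop:adh}
  The map $\nu\mapsto\lm_\nu$ is a comparison from adherence structures
  to pretopological structures, and also to classical pretopological
  structures.  Its left adjoint is $s\mapsto\adh_s$.  On powersets,
  these two maps are mutually inverse.
\end{prop}
\begin{proof}
  Visibly $\lm_\nu$ is monotonic and classical.  It is pretopological
  because $\overline a\notin\bigcap_i\F_i$ if and only if
  $\overline a\notin\F_i$ for some $i$.

  (a) By (\ref{eq:push}), $\lm_{\varphi_*\nu}\F$ is the infimum of the
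  elements $\varphi(\nu(a))$ such that $b\leq\varphi(a)$ for some $b$
  with $\overline b\notin\F$.  As $\F$ is upwards-closed, this
  condition means $\overline{\varphi(a)}\notin\F$, that is,
  $\overline a\notin\varphi^{-1}(\F)$.  So the infimum is
  $(\varphi_*\lm_\nu)(\F)$.

  (b) Both $\adh_s\leq\nu$ and $s\leq\lm_\nu$ say that
  $s(\F)\leq\nu(a)$ whenever $\overline a\notin\F$.

  (c) On $\two$, we have $\lm_\nu\{1\}=\nu(1)$.

  The last claim is classical.  Adherence structures on $\pow X$
  correspond bijectively to families of filters $(\V_x)_{x\in X}$,
  through $\V_x=\{A\mid x\notin\nu(X\setminus A)\}$.  Then
  $x\in\lm_\nu\F$ if and only if $\V_x\subseteq\F$.  Every
  pretopological structure $s$ has this form for exactly one family,
  namely $\V_x=\bigcap\{\F\mid x\in s(\F)\}$.  So $\nu\mapsto\lm_\nu$
  is bijective, and its left adjoint must be its inverse.
\end{proof}

Proposition~\ref{prop:square} now gives the third square of
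(\ref{eq:diagram}), whose bottom side is an isomorphism
$\PreTop\cong\Adhc$.

\begin{rem}
  Identify each point $p$ with the join-prime element $p_!(1)$.  Then
  $\epsilon_!(A)=\bigvee A$, so the adherence of $\pt L$ is
  $A\mapsto\epsilon(\nu(\bigvee A))$.  This formula is the outcome of a
  long computation in \cite[Section~7.3]{GM}.  Here it is the
  definition of $\epsilon_*\nu$.
\end{rem}

\section{Topological Coframes}
\label{sec:top}

A \emph{topological structure} on $L$ is a sublattice $K$ of $B(L)$,
containing $\bot$ and $\top$.  The morphisms
$\varphi\colon(L,K)\to(L',K')$ of $\catc^{\mathrm{top}}$ are the
$\catc$-morphisms such that $\varphi[K]\subseteq K'$.  Ordering
topological structures by reverse inclusion and putting
$\varphi_*K=\varphi[K]$, we obtain a notion of structure $T$ with
$\catc^T=\catc^{\mathrm{top}}$.  Since $T(\two)$ is a singleton, every
morphism $L\to\two$ is a point.

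A $T$-space is thus a set with a sublattice $K$ of subsets.  Describing
topologies by their closed sets, $\Topc$ is the full subcategory of
$\Sp(T)$ where $K$ is closed under all intersections.

\begin{prop}
  \label{prop:topadj}
  There is an adjunction $\pow\dashv\pt$ between $\Topc$ and
  $\opc{top}$, whose unit is an isomorphism.  The closed sets of
  $\pt(L,K)$ are the intersections of sets $\epsilon(c)$, $c\in K$.
\end{prop}
\begin{proof}
  For a $T$-space $(Y,K)$, the intersections of members of $K$ are the
  closed sets of a topology $K^\cap$.  Inverse images preserve
  intersections, so a map from a topological space to $(Y,K)$ is
  continuous if and only if it is continuous to $(Y,K^\cap)$.  Hence
  $(Y,K)\mapsto(Y,K^\cap)$ is right adjoint to the inclusion of
  $\Topc$, with identity unit.  Compose this adjunction with that of
  Corollary~\ref{cor:general}.
\end{proof}

\begin{prop}
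  \label{prop:top}
  Let $\nu_K(\ell)=\bigwedge\{c\in K\mid\ell\leq c\}$ and
  $K_\nu=\{a\in B(L)\mid\nu(a)\leq a\}$.  Then $K\mapsto\nu_K$ is a
  comparison from topological structures to adherence structures, with
  left adjoint $\nu\mapsto K_\nu$.
\end{prop}
\begin{proof}
  The map $\nu_K$ is monotonic and fixes the elements of $K$, which
  gives (\ref{eq:ext}) and $\nu_K(\bot)=\bot$.  It preserves binary
  suprema because, by the coframe law, $\nu_K(\ell)\vee\nu_K(m)$ is an
  infimum of elements $c\vee d\in K$ above $\ell\vee m$.  The set
  $K_\nu$ is a sublattice because $\nu$ is monotonic and preserves
  finite suprema.

  (a) We have $(\varphi_*\nu_K)(\ell')=\bigwedge\{\varphi(c)\mid c\in
  K,\ \ell'\leq\varphi(c)\}=\nu_{\varphi[K]}(\ell')$.

  (b) The inequality $\nu\leq\nu_K$ says that $\nu(\ell)\leq c$
  whenever $\ell\leq c\in K$.  By monotonicity, this is equivalent to
  $K_\nu\supseteq K$.

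  (c) This is trivial, as $T(\two)$ is a singleton.
\end{proof}

\begin{thm}
  For every admissible category $\catc$ of coframes,
  \emph{(\ref{eq:diagram})} is a commutative diagram of adjunctions,
  and all of its columns are coreflections.
\end{thm}
\begin{proof}
  The columns are given by Corollary~\ref{cor:general} and
  Proposition~\ref{prop:topadj}, and only the last square remains.
  Propositions~\ref{prop:square} and~\ref{prop:top} give it with
  $\Sp(T)$ in place of $\Topc$.  On a powerset, $K_\nu$ is closed under
  all intersections, since $\nu$ is monotonic.  So
  $M\colon\Adhc\to\Sp(T)$ takes its values in $\Topc$, where it is the
  topological modification.  The bottom adjunction therefore restricts
  to $\Topc$, and the left adjoints still commute.  So do the right
  adjoints, because $\nu_K=\nu_{K^\cap}$ on a powerset.
\end{proof}

\section{Completeness, Cocompleteness}
\label{sec:compl}

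\begin{prop}
  For each notion of structure $S$ of
  Sections~\ref{sec:limit}--\ref{sec:top}, the forgetful functor
  $\catc^S\to\catc$ is topological: every family of morphisms
  $\varphi_i\colon L_i\to L$, with structures $s_i\in S(L_i)$, has a
  unique final lift.
\end{prop}
\begin{proof}
  We claim that $S(L)$ is a complete lattice and that each $\varphi_*$
  preserves infima.  For $S_Q$ this is clear, since infima are
  pointwise.  Adherence structures have all suprema, computed pointwise
  on $B(L)$.  By (\ref{eq:push}), $\nu'\leq\varphi_*\nu$ if and only if
  $\varphi_!\circ\nu'\circ\varphi\leq\nu$ on $B(L)$.  The left-hand
  side of the latter inequality preserves finite suprema, so it defines
  a left adjoint to $\varphi_*$.  Topological structures are closed
  under intersections, and $\varphi_*$ has the left adjoint
  $K'\mapsto B(L)\cap\varphi^{-1}(K')$.  This proves the claim.

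  Let $s=\bigwedge_i\varphi_{i*}s_i$.  For $\psi\colon L\to L'$, we
  have $\psi_*s=\bigwedge_i(\psi\circ\varphi_i)_*s_i$.  So $\psi$ is
  continuous from $(L,s)$ to $(L',s')$ if and only if every
  $\psi\circ\varphi_i$ is continuous.  Taking $\psi=\id$ shows that
  this property determines $s$.
\end{proof}

A category that is topological over a complete and cocomplete category
is itself complete and cocomplete \cite[Theorems~21.9
and~21.16]{AHS}.  The category of all coframes is isomorphic to that of
frames, which is complete and cocomplete \cite[Chapter~IV]{PP}.  For
that choice of $\catc$, all five categories in the top row of
(\ref{eq:diagram}) are therefore complete and cocomplete.

\end{document}
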